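\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\operatorname{D}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pro}{\operatorname{Pro}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\bullet}

\begin{document}

\title{Braden's theorem via homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
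We give a short proof of Braden's theorem on hyperbolic restriction, for arbitrary
monodromic D-modules on an algebraic space of finite type with a $\Gm$-action.
For a linear action, one explicit homotopy reduces the theorem to the homotopy
invariance of D-modules. The general case follows by passing to an equivariant
\'etale chart. The contraction principle comes out as a special case.
The argument also applies to constructible sheaves.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The setting}

Let $Z$ be an algebraic space of finite type over a field $k$ of characteristic $0$,
with an action of $\Gm$. Its fixed locus $Z^0$, attractor $Z^+$ and repeller $Z^-$ are
related by maps
\[
p^\pm:Z^\pm\to Z,\qquad q^\pm:Z^\pm\to Z^0,\qquad i^\pm:Z^0\to Z^\pm .
\]
Braden's theorem \cite{Br}, in the form given to it by Drinfeld and Gaitsgory
\cite[Thm.~3.1.6]{DG}, concerns a monodromic D-module $M$ on $Z$. It asserts that a
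certain natural map
\[
(i^+)^\bu(p^+)^!M\to (i^-)^!(p^-)^\bu M
\]
is an isomorphism, and that both sides, which a priori are pro-objects, are D-modules.
We prove it in this generality (Theorem~\ref{t:braden}). The space $Z$ need not be
normal or separated, and $M$ need not be holonomic, coherent or bounded.

\ssec{Earlier proofs}

\sssec{}
Braden works with constructible sheaves on a normal variety and reduces to a linear
action on a vector space. He partially compactifies this vector space and applies
a strengthened contraction lemma \cite[Lemma~6]{Br} twice. That lemma is proved by a
properness argument for the closure of the graph of the action.
Richarz \cite{Ri} extends this method to \'etale sheaves on algebraic spaces, using the
charts of Alper, Hall and Rydh \cite{AHR}. A version for diamonds is in
\cite[Sect.~IV.6]{FS}.

\sssec{}
Drinfeld and Gaitsgory use the contraction principle, proved in a separate paper, to
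restate the theorem as an adjunction between
\[
L:=q^+_\bu\,(p^+)^!\quad\text{and}\quad R:=p^-_\bu\,(q^-)^!,
\]
with an explicit co-unit. To build the unit they introduce a degeneration $\widetilde Z$
of $Z$ to $Z^+\times_{Z^0}Z^-$, whose geometry is developed in \cite{Dr}, and a
specialization map between kernels on quotient stacks. They then verify the triangle
identities. This method is adapted to stacks in \cite{De}.

\ssec{The new proof}

\sssec{The idea}
We prove the same adjunction without constructing a unit. For a linear action it follows
formally from one vanishing statement:
\[
\text{if $M$ is monodromic and $LM=0$, then every map $\phi:M\to RK$ is zero.}
\]
To see this, we let a parameter $t\in\BA^1$ shrink the coordinates of negative weight by
pullback, and those of positive weight by direct image. This puts $\phi$ in a family
over $\BA^1$. The target of the family is constant. Its source is constant over $\Gm$
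and has zero $!$-fiber at $t=0$. By homotopy invariance such a family of maps is zero,
and its value at $t=1$ is $\phi$.

\medskip

This argument is Sect.~\ref{s:linear}. It uses no compactification, no kernels and no
specialization map. The contraction principle is not used either: it is the
adjunction for the spaces $Z^+$ and $Z^-$.

\sssec{What is borrowed}
The formulation as an adjunction is due to \cite{DG}. Our homotopy is what their space
$\widetilde Z$ becomes for a vector space, see \cite[Sect.~2.3]{DG}. Proving that a
map vanishes by spreading it over $\BA^1$ is the idea behind the contraction lemma of
Springer \cite{Sp} and Braden. The passage from vector spaces to affine schemes to charts
follows the plan of \cite{Br} and \cite{Ri}, and the facts in Sect.~\ref{s:geom} are
known from \cite{Dr,AHR,Ri}. Our contribution is the direct argument of
Sect.~\ref{s:linear}, and a form of the reductions that works for non-holonomic D-modules.

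\sssec{What is assumed}
We use the standard properties of D-modules listed in Sect.~\ref{ss:formalism} and one
geometric theorem, the existence of equivariant affine \'etale charts
(Theorem~\ref{t:AHR}). That theorem is substantial, but it says nothing about sheaves.
It is also the input of \cite{Ri}, and it is not needed if $Z$ is covered by invariant
affine open subschemes. No result of \cite{Br,DG,Dr,Ri} is assumed.

\ssec{Conventions}

Algebraic spaces are quasi-separated and of finite type over $k$. We write $\D(X)$ for the
DG category of all D-modules on $X$. For a morphism $f$, the functor $f_\bu$ is the de Rham
direct image and $f^\bu$ is its partially defined left adjoint. The symbol $\Hom(A,B)$
denotes the \emph{graded} group of maps $A\to B[n]$ in the homotopy category.

\ssec{Organization of the paper}

Sect.~\ref{s:geom} treats the geometry of $Z^0$ and $Z^\pm$. In Sect.~\ref{s:statement}
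we state the theorem and reduce it to the adjunction. The adjunction is proved in
Sect.~\ref{s:linear} for linear actions and in Sect.~\ref{s:general} in general.
Constructible sheaves are discussed in Sect.~\ref{ss:other}.

\section{Geometry of $\Gm$-actions: charts}\label{s:geom}

In this section we describe $Z^0$ and $Z^\pm$ by means of an affine chart of $Z$. The
material is known; we include the proofs for completeness.

\ssec{Fixed points, attractors and repellers}

\sssec{}
Let $B$ be a $k$-algebra. The sets $Z^0(B)$, $Z^+(B)$ and $Z^-(B)$ consist of the equivariant
maps to $Z$ from $\Spec B$, from $\BA^1_B$ with weight $1$, and from $\BA^1_B$ with weight
$-1$, respectively. Evaluation at $1$ gives $p^\pm$, evaluation at $0$ gives $q^\pm$, and
the constant maps give $i^\pm$. Thus $q^\pm i^\pm=\id$, and $p^+i^+=p^-i^-$ is the
inclusion of $Z^0$ into $Z$. We set
\[
j:=(i^-,i^+):Z^0\to Z^-\times_ZZ^+ .
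\]
The maps induced by an equivariant map $f$ are denoted by $f^0$ and $f^\pm$.

\sssec{The affine case}\label{sss:affine}
Let $Z=\Spec A$, so that $A$ is graded. A point of $Z^+(B)$ is a graded homomorphism
$A\to B[t]$, or equivalently a homomorphism $A\to B$ that kills the components of negative
degree. In this way we see that $Z^+$, $Z^-$ and $Z^0$ are the closed subschemes cut out by
the homogeneous elements of negative, positive and non-zero degree, respectively.
Hence $j$ is an isomorphism. Also, $Y^\pm=Y\times_ZZ^\pm$ for an invariant closed
subscheme $Y\subset Z$.

\ssec{Charts}

\sssec{}
A \emph{chart} of $Z$ is an equivariant \'etale surjection $u:U\to Z$ with $U$ an affine
scheme. We quote the following case of \cite[Thm.~4.1]{AHR}.

\begin{thm}[Alper--Hall--Rydh]\label{t:AHR}
Let $\Gm$ act on a quasi-separated algebraic space of finite type over an algebraically
closed field. Then every closed point lies in the image of an equivariant \'etale morphism
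from an affine scheme with a $\Gm$-action.
\end{thm}

Taking a finite disjoint union, we get a chart of $Z_{\bar k}$. It is defined over a finite
extension $k'$ of $k$, and $Z_{k'}\to Z$ is \'etale. So $Z$ has a chart.

\begin{lem}[cf.\ {\cite[Lemmas 1.10 and 1.11]{Ri}}]\label{l:chart}
For a chart $u:U\to Z$ we have
\[
U^0=U\times_ZZ^0\quad\text{and}\quad U^\pm=U^0\times_{Z^0}Z^\pm .
\]
\end{lem}

\begin{proof}
All these functors commute with filtered colimits, so it suffices to compare $B$-points
for $B$ finitely generated.

Let $s\in U(B)$ map to $Z^0(B)$. Since $u$ is \'etale and separated, the locus in
$\Gm\times\Spec B$ where $t\cdot s=s$ is an open and closed subscheme. It contains the
section $t=1$, so it is everything. This proves the first equality.

Now let $f:\BA^1_B\to Z$ be a point of $Z^+$, and let $s\in U^0(B)$ lift $q^+(f)$. Since $u$
is \'etale, $s$ extends uniquely to a lift of $f$ over each $\Spec B[t]/(t^n)$. By
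uniqueness these lifts are equivariant. Together they amount to a graded homomorphism
$\mathcal O(U)\to B[t]$, that is, to a point $\tilde f\in U^+(B)$. It remains to show that
$u\tilde f=f$. The equalizer of these two maps is a monomorphism $E\to\BA^1_B$ of finite
type. It is an isomorphism over each $\Spec B[t]/(t^n)$, hence \'etale along the zero section.
So its \'etale locus is an invariant open subscheme of $\BA^1_B$ containing the zero section,
and therefore equals $\BA^1_B$. The case of $Z^-$ is symmetric.
\end{proof}

\begin{cor}\label{c:geom}\hfill

\noindent{\em(i)} $Z^0$ and $Z^\pm$ are algebraic spaces of finite type.

\noindent{\em(ii)} The map $j$ is an open embedding.

\noindent{\em(iii)} The space $Z^+$ is its own attractor, and its repeller and fixed locus
are both $Z^0$. The same holds for $Z^-$, with attractor and repeller interchanged.
\end{cor}

\begin{proof}
(i) By Lemma~\ref{l:chart} and descent, $Z^0\to Z$ is a closed embedding and
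$q^\pm$ is affine of finite type.

(ii) Both maps in $U^0=U^-\times_UU^+\to U^-\times_ZU^+\to Z^-\times_ZZ^+$ are \'etale.
Their composition is $j\circ u^0$, and $u^0$ is an \'etale surjection. So the monomorphism
$j$ is \'etale.

(iii) The map $u^+:U^+\to Z^+$ is a chart. By Lemma~\ref{l:chart} for $u$ and $u^+$, the
assertions can be checked after replacing $Z^+$ by $U^+$. There they follow from
Sect.~\ref{sss:affine}. The case of $Z^-$ is symmetric.
\end{proof}

\section{Braden's theorem}\label{s:statement}

In this section we state the theorem and deduce it from an adjunction,
Theorem~\ref{t:adj}.

\ssec{What we use about D-modules}\label{ss:formalism}

\sssec{}
The following properties are standard, see \cite[Sects.~5--7]{DG1} and \cite[Ch.~4]{GR}.

\smallskip

\noindent(D1) \emph{Base change.} A correspondence $X\xleftarrow{a}C\xrightarrow{b}Y$
defines a functor $b_\bu a^!$, which commutes with direct sums. Composing correspondences
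by fiber product amounts to composing these functors.

\smallskip

\noindent(D2) \emph{\'Etale maps.} If $e$ is \'etale, then $e^!$ is left adjoint to $e_\bu$.
The unit $\Id\to e_\bu e^!$ is compatible with composition and with base change.

\smallskip

\noindent(D3) \emph{Localization.} Let $e$ be a closed embedding with open complement $w$.
Then $e_\bu$ is fully faithful and left adjoint to $e^!$, and there is an exact triangle
$e_\bu e^!\to\Id\to w_\bu w^!$.

\smallskip

\noindent(D4) \emph{Homotopy invariance.} For the projection $\pi:\BA^n\times X\to X$, the
functor $\pi^!$ is fully faithful, and $\pi^\bu=\pi^![-2n]$.

\sssec{Restriction maps}\label{sss:res}
Given a correspondence as in (D1) and an \'etale map $e:C'\to C$, we call
$b_\bu a^!\to (be)_\bu(ae)^!$ the \emph{restriction} along $e$. By (D2), restrictions
are compatible with composition of \'etale maps and with composition of correspondences.

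For example, let $u:U\to Z$ be \'etale. The functor $u^!u_\bu$ is defined by the
correspondence $U\times_ZU$, and the co-unit $u^!u_\bu\to\Id$ is the restriction along the
diagonal. Indeed, this restriction satisfies the triangle identity because
$U\to U\times_ZU\to U$ is the identity.

\sssec{Monodromic objects}
The subcategory $\D(Z)^\mon\subset\D(Z)$ is generated under shifts, cones and direct sums
by the pullbacks of D-modules on the stack $Z/\Gm$. By base change, it is preserved by
$f^!$ and $f_\bu$ for equivariant $f$. For a trivial action it is all of $\D(Z)$.

\ssec{The statement}

\sssec{}
As in \cite[Appendix~A]{DG}, left adjoints take values in pro-categories. Thus we have
\[
(p^-)^\bu:\D(Z)^\mon\to\Pro(\D(Z^-)^\mon),\qquad
(i^+)^\bu:\D(Z^+)^\mon\to\Pro(\D(Z^0)).
\]
Functors and natural transformations extend termwise to pro-objects. For an ordinary
object $K$ one has $\Hom(\varprojlim G_\nu,K)=\varinjlim\Hom(G_\nu,K)$. A map of
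pro-objects is invertible if it induces a bijection on $\Hom(-,K)$ for all such $K$.

\sssec{}
The functor $(p^+)^!p^-_\bu$ is defined by the correspondence $Z^-\times_ZZ^+$. Restriction
along $j$ gives
\[
c:(p^+)^!p^-_\bu\to i^+_\bu(i^-)^! .
\]
For $M\in\D(Z)^\mon$, set $G:=(p^-)^\bu M$ and let $\eta:M\to p^-_\bu G$ be the unit. Define
\[
\beta:(i^+)^\bu(p^+)^!M\to(i^-)^!(p^-)^\bu M
\]
to be the map adjoint to $c_G\circ(p^+)^!(\eta)$. This is the map of \cite[Sect.~3.1.4]{DG}.

\begin{thm}\label{t:braden}
For every $M\in\D(Z)^\mon$, the source and the target of $\beta$ belong to $\D(Z^0)$, and
$\beta$ is an isomorphism.
\end{thm}

\ssec{Reformulation as an adjunction}

\sssec{}
Recall that $L=q^+_\bu(p^+)^!$ and $R=p^-_\bu(q^-)^!$. We write $L_Z$ and $R_Z$ when the
space has to be specified. Since $q^\pm i^\pm=\id$, the map $c$ gives
\[
\eps:=q^+_\bu\,c\,(q^-)^!:LR\to\Id_{\D(Z^0)} .
\]
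In other words, $\eps$ is the restriction along $j$.

\begin{thm}\label{t:adj}
For all $M\in\D(Z)^\mon$ and $K\in\D(Z^0)$, the map
\[
\alpha:\Hom(M,RK)\to\Hom(LM,K),\qquad \phi\mapsto\eps_K\circ L(\phi),
\]
is bijective.
\end{thm}

This is \cite[Thm.~3.3.4]{DG}. We prove it in Sects.~\ref{s:linear} and~\ref{s:general}.

\sssec{Deduction of Theorem~\ref{t:braden}}
Apply Theorem~\ref{t:adj} to the spaces $Z^+$ and $Z^-$. By Corollary~\ref{c:geom}(iii),
we obtain the contraction principle: for monodromic $F$ and $G$, the maps
\begin{align}
q^+_\bu&:\Hom(F,i^+_\bu K)\to\Hom(q^+_\bu F,K),\label{e:c+}\\
(i^-)^!&:\Hom(G,(q^-)^!K)\to\Hom((i^-)^!G,K)\label{e:c-}
\end{align}
are bijective. Passing to filtered colimits, we see that \eqref{e:c-} is also bijective for
the pro-object $G=(p^-)^\bu M$. Consider the composition
\begin{multline*}
\Hom(M,RK)\simeq\Hom(G,(q^-)^!K)\overset{\eqref{e:c-}}\simeq\Hom((i^-)^!G,K)
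\xrightarrow{\ \beta^*\ }\\
\Hom((i^+)^\bu(p^+)^!M,K)\simeq\Hom((p^+)^!M,i^+_\bu K)
\overset{\eqref{e:c+}}\simeq\Hom(LM,K).
\end{multline*}
The second line shows that $(i^+)^\bu(p^+)^!M\simeq LM$, which lies in $\D(Z^0)$.

Write $\phi:M\to RK$ as $p^-_\bu(\psi)\circ\eta$, where $\psi:G\to(q^-)^!K$. By naturality
of $c$, the image of $\phi$ in $\Hom((p^+)^!M,i^+_\bu K)$ is
\[
i^+_\bu(i^-)^!(\psi)\circ c_G\circ(p^+)^!(\eta)=c_{(q^-)^!K}\circ(p^+)^!(\phi).
\]
Applying $q^+_\bu$ gives $\alpha(\phi)$. So the composition is $\alpha$. Hence $\beta^*$ is
bijective for all $K$, and $\beta$ is an isomorphism. \qed

\section{The key argument: linear actions}\label{s:linear}

In this section we prove Theorem~\ref{t:adj} when $Z$ is a vector space $V$ with a linear
action. We use the maps
\[
\pi:\BA^1\times V\to V,\qquad \iota_0,\iota_1:V\to\BA^1\times V,\qquad
w:\Gm\times V\to\BA^1\times V,
\]
which are the projection, the sections $t=0$ and $t=1$, and the inclusion. Define
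$a:\Gm\times V\to V$ by $a(t,v)=t^{-1}\cdot v$.

\ssec{A consequence of homotopy invariance}

The following lemma is the only step that depends on $M$ being monodromic.

\begin{lem}\label{l:A1}
For $M\in\D(V)^\mon$ and $N\in\D(V)$ we have $\Hom(w_\bu a^!M,\pi^!N)=0$.
\end{lem}

\begin{proof}
The class of objects $M$ with this property is closed under shifts, cones and direct sums.
So we may assume that $M$ comes from $V/\Gm$, in which case $a^!M\simeq w^!\pi^!M$.
By (D3) for $\iota_0$, applied to $\pi^!M$, the assertion then says that
\[
\iota_0^!:\Hom(\pi^!M,\pi^!N)\to\Hom(M,N)
\]
is bijective. This map is left inverse to $\pi^!$, which is bijective by (D4).
\end{proof}

\ssec{The homotopy}

\sssec{}
Write points of $V$ as $(z,x,y)$, where $z$, $x$ and $y$ are the components of zero,
positive and negative weight. Thus $V^+=\{y=0\}$, $V^-=\{x=0\}$ and
$V\simeq V^+\times_{V^0}V^-$. The vectors $t\cdot x$ and $t^{-1}\cdot y$ depend
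polynomially on $t$ and vanish at $t=0$. So we have morphisms
\begin{align*}
g&:\BA^1\times V\to V, & g(t,z,x,y)&=(z,\;x,\;t^{-1}\cdot y),\\
h&:\BA^1\times V\to\BA^1\times V, & h(t,z,x,y)&=(t,\;z,\;t\cdot x,\;y).
\end{align*}
Set $H:=h_\bu g^!:\D(V)\to\D(\BA^1\times V)$.

\begin{lem}\label{l:H}
There are isomorphisms of functors
\[
\text{\em(i) } w^!H\simeq a^!,\qquad\text{\em(ii) } \iota_0^!H\simeq RL,\qquad
\text{\em(iii) } HR\simeq\pi^!R .
\]
In particular, $\iota_1^!H\simeq\Id$.
\end{lem}

\begin{proof}
By (D1) it suffices to compare correspondences.

(i) Over $\Gm$ the map $h$ is invertible, and $g\circ h^{-1}=a$.

(ii) At $t=0$ the maps $g$ and $h$ send $(z,x,y)$ to $(z,x,0)$ and $(z,0,y)$. This is the
correspondence $V\leftarrow V^+\times_{V^0}V^-\to V$, which defines $RL$.

(iii) We have $g^{-1}(V^-)=\BA^1\times V^-$. On this subspace $h$ is the inclusion and
$q^-\circ g$ is the projection to $V^0$. So both functors are defined by
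$V^0\leftarrow\BA^1\times V^-\hookrightarrow\BA^1\times V$.
\end{proof}

\begin{prop}\label{p:key}
If $M\in\D(V)^\mon$ and $LM=0$, then $\Hom(M,RK)=0$ for all $K$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:H}(ii) we have $\iota_0^!HM=0$. So $HM\simeq w_\bu a^!M$, by (D3) and
Lemma~\ref{l:H}(i). Also $HRK\simeq\pi^!RK$ by Lemma~\ref{l:H}(iii). Hence
$\Hom(HM,HRK)=0$ by Lemma~\ref{l:A1}. But $H$ is faithful, because $\iota_1^!H\simeq\Id$.
\end{proof}

\ssec{Proof of the adjunction}\label{ss:linear}

\sssec{}\label{sss:good}
Call a pair $(M,N)$ of objects of $\D(Z)$ \emph{good} if the map
\[
L:\Hom(M,N)\to\Hom(LM,LN)
\]
is bijective. By the five lemma, goodness satisfies two-out-of-three for exact triangles in
each variable. If $Z$ is affine, then $j$ and hence $\eps$ are isomorphisms. In that case
Theorem~\ref{t:adj} says that $(M,RK)$ is good for monodromic $M$.

\sssec{}
For $V$, the map $p^+$ is a closed embedding and $q^+$ is a trivial vector bundle. By
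(D3) and (D4), the functor $S:=p^+_\bu(q^+)^\bu$ is a fully faithful left adjoint of $L$, and
its values are monodromic. Complete the co-unit to a triangle
\[
SLM\to M\to M' .
\]
Then $M'$ is monodromic and $LM'=0$. The pair $(M',RK)$ is good, because both groups vanish
by Proposition~\ref{p:key}. The pair $(SLM,RK)$ is good by the adjunction between $S$ and $L$,
whose unit is invertible. So $(M,RK)$ is good. \qed

\section{The general case}\label{s:general}

In this section we pass from vector spaces to affine schemes, and then to algebraic
spaces. We fix $M\in\D(Z)^\mon$.

\ssec{Affine schemes}\label{ss:affine}

Let $Z$ be affine. Homogeneous generators of $\mathcal O(Z)$ give an equivariant closed
embedding $e:Z\to V$ into a vector space. For $K\in\D(Z^0)$, set $N:=R_V(e^0_\bu K)$.
Base change and Sect.~\ref{sss:affine} give
\[
L_Ve_\bu\simeq e^0_\bu L_Z,\qquad e^!N\simeq R_ZK,\qquad (p^+)^!N\simeq i^+_\bu e^0_\bu K .
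\]
Since $e_\bu$ and $e^0_\bu$ are fully faithful, the first two isomorphisms reduce us to
showing that the pair $(e_\bu M,e_\bu e^!N)$ is good.

Consider the triangle $e_\bu e^!N\to N\to N'$, where $N'$ is the direct image of
$N|_{V-Z}$. The pair $(e_\bu M,N)$ is good by Sect.~\ref{ss:linear}. The pair $(e_\bu M,N')$
is good because both groups vanish. Indeed, $\Hom(e_\bu M,N')=0$ since $e^!N'=0$. And
$(p^+)^!N'=0$ by base change, since $(p^+)^!N$ is supported on $Z$. By two-out-of-three,
Theorem~\ref{t:adj} holds for $Z$. \qed

\ssec{Algebraic spaces}

Choose a chart $u:U\to Z$. Let $\mathcal C\subset\D(Z^0)$ consist of the objects $K$ for
which $\alpha:\Hom(M,RK)\to\Hom(LM,K)$ is bijective. It is closed under shifts, cones
and direct summands. We have to show that $\mathcal C=\D(Z^0)$.

\begin{lem}\label{l:etale}
For every $K'\in\D(U^0)$, the object $u^0_\bu K'$ lies in $\mathcal C$.
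\end{lem}

\begin{proof}
By Lemma~\ref{l:chart}, the correspondence $Z\leftarrow U^+\to U^0$ defines both
$(u^0)^!L_Z$ and $L_Uu^!$; call this functor $P$. Likewise $U^0\leftarrow U^-\to Z$ defines
both $R_Zu^0_\bu$ and $u_\bu R_U$; call it $Q$. Using (D2), we get two maps
$\Hom(M,QK')\to\Hom(PM,K')$:
\begin{gather*}
\Hom(M,R_Zu^0_\bu K')\xrightarrow{\alpha_Z}\Hom(L_ZM,u^0_\bu K')\simeq\Hom((u^0)^!L_ZM,K'),\\
\Hom(M,u_\bu R_UK')\simeq\Hom(u^!M,R_UK')\xrightarrow{\alpha_U}\Hom(L_Uu^!M,K').
\end{gather*}
The second is bijective by Sect.~\ref{ss:affine}, so it suffices to show that they agree.

Each has the form $\phi\mapsto\theta\circ P(\phi)$ for a transformation $\theta:PQ\to\Id$.
For the first, $\theta$ is $\eps_Z$ followed by the co-unit $(u^0)^!u^0_\bu\to\Id$. For the
second, it is the co-unit $u^!u_\bu\to\Id$ followed by $\eps_U$. The functor $PQ$ is defined
by the correspondence $U^-\times_ZU^+$. By Sect.~\ref{sss:res}, the two transformations are
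the restrictions along
\[
U^0\to U^0\times_{Z^0}U^0\to U^-\times_ZU^+
\quad\text{and}\quad
U^0\to U^-\times_UU^+\to U^-\times_ZU^+ .
\]
Both compositions equal $(i^-,i^+)$.
\end{proof}

\sssec{End of the proof of Theorem~\ref{t:adj}}\label{sss:end}
By noetherian induction, $Z^0$ has a finite stratification by smooth connected schemes
$s:T\to Z^0$ over which $u^0$ becomes a finite \'etale cover $v:T'\to T$. By (D3), every
$K\in\D(Z^0)$ is a finite iterated extension of objects $s_\bu F$ with $F\in\D(T)$.
The trace map splits $F\to v_\bu v^!F$, because $\deg v$ is invertible in $k$. So $s_\bu F$
is a direct summand of $(sv)_\bu v^!F$. The latter object lies in $\mathcal C$ by
Lemma~\ref{l:etale}, since $sv$ factors through $u^0$. Hence $K\in\mathcal C$.

This completes the proof of Theorems~\ref{t:adj} and~\ref{t:braden}. \qed

\ssec{Other sheaf-theoretic contexts}\label{ss:other}

\sssec{}
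The proof also covers the two settings of \cite[Sect.~0.4]{DG}: constructible
$\ell$-adic sheaves over any field, and constructible sheaves on complex varieties.
There, monodromic objects are generated by finitely many cones, and direct sums play no
role. Properties (D1)--(D4) hold, with a Tate twist in (D4). Over an imperfect field, charts
are provided by \cite[Cor.~20.2]{AHR2} in place of Theorem~\ref{t:AHR}.

Only Sect.~\ref{sss:end} has to be changed, because $\deg v$ need not be invertible in the
coefficient ring. In these settings $R$ has the left adjoint $q^-_!(p^-)^\bu$, so $\alpha$
is induced by a map $LM\to q^-_!(p^-)^\bu M$ in $\D(Z^0)$. Let $C$ be its cone. By
Lemma~\ref{l:etale}, $\Hom((u^0)^!C,K')=0$ for all $K'$. Hence $(u^0)^!C=0$, and so $C=0$.

\begin{rem}
All the maps in Sects.~\ref{s:linear} and~\ref{s:general} are equivariant, if $\Gm$ acts
trivially on the parameter $t$. After dividing every space by $\Gm$, the same argument
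therefore proves the adjunction between $\D(Z/\Gm)$ and $\D(Z^0/\Gm)$ of
\cite[Thm.~3.4.3]{DG}.
\end{rem}

\end{document}
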